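# A counting formula for the Kervaire semi-characteristic of a proper cocompact action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhuang proved that the Kervaire semi-characteristic of a proper cocompact $G$-manifold of dimension $4n+1$ vanishes if there are two everywhere independent invariant vector fields. We strengthen this to an exact formula that applies to every such action. There are always two invariant fields whose dependence locus projects to a finite graph together with finitely many circles. The semi-characteristic is the sum of indices of the circles and an index of the graph, which is built from Morse complexes of the slice spheres at its vertices.

## 1. Introduction

Let a Lie group $G$ act smoothly, properly and cocompactly on an oriented manifold $M$ of dimension $m=4n+1$, preserving the orientation. Let $\chi$ be the modular character, so that $dg^{-1}=\chi(g)\,dg$ for left Haar measure. Let $F$ be a Euclidean $G$-vector bundle with an invariant flat metric connection.

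We call a section $u$ *equivariant* if $g^*u=\chi(g)^{1/2}u$. Let $H^*_{\chi^{1/2}}(M;F)$ be the cohomology of the equivariant $F$-valued forms, and put
$$k(M,G;F)=\sum_{i\text{ even}}\dim H^i_{\chi^{1/2}}(M;F)\pmod 2 .$$
For $F=\mathbb R$ this is the invariant $k(M,G)$ of [Zh].

**Previous results.** For closed manifolds without a group action, Atiyah [A] proved that two independent vector fields force $k=0$. Pairs with finitely many singularities are treated in [A, AD]. W. Zhang [Zg] proved a general counting formula. If $V$ is a nowhere zero field and $X$ is a transverse section of $TM/\mathbb RV$, then $k$ counts the zero circles of $X$ on which a certain line bundle is trivial. See [T] for a bordism proof and [Za] for manifolds with boundary. Farber and Turaev [FT] determined the dependence on $F$.

For proper cocompact actions, Poincaré–Hopf theorems are known for the Euler class [LR, LWWX]. For the semi-characteristic, the best result I know is Zhuang's vanishing theorem [Zh, Theorem 1.3]: two everywhere independent invariant fields force $k(M,G)=0$.

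**What is new.** Theorem 1 computes $k(M,G;F)$ for all $M$, $G$ and $F$ as above, with no assumption on stabilizers or on the existence of nonvanishing fields. It contains both Zhuang's theorem and Zhang's formula. By [Zh, Theorem 1.5], it also computes Zhuang's $KK$-theoretic mod 2 index. Corollary 2 gives a further obstruction to two independent invariant fields and extends the Farber–Turaev formula.

Zhang's formula does not carry over as it stands. An invariant field vanishes at every isolated fixed point of a subgroup, and two invariant fields are dependent along every one-dimensional fixed set. The dependence locus can therefore be forced to branch, as in Section 8. The main work is to find the contribution of the branch points.

## 2. The formula

All functions, metrics, vector fields and connections are invariant unless stated otherwise. Given a metric, put
$$c(\xi)=\xi\wedge-\iota_\xi,\qquad \hat c(\xi)=\xi\wedge+\iota_\xi,\qquad \Gamma=\hat c(e_1)\cdots\hat c(e_m),$$
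where $(e_i)$ is an oriented orthonormal frame. As $m\equiv1\pmod 4$, $\Gamma$ is a symmetric involution. It commutes with each $\hat c(\xi)$ and anticommutes with each $c(\xi)$.

For a compact subgroup $H\subset G$, let $\mathfrak q$ be an $H$-invariant complement of $\mathfrak h$ in $\mathfrak g$, with an invariant inner product. A metric on an $H$-manifold $Y$ *induces* the metric on $G\times_HY$ for which $TY\oplus\mathfrak q$ is an orthogonal sum along $Y$. Since $\chi|_H=1$, equivariant sections over $G\times_HY$ are the same as $H$-invariant sections over $Y$.

An open orbit $Gx$ is also closed. It contributes $\dim(\Lambda^{\rm ev}T_x^*M\otimes F_x)^{G_x}$ to $k$, because the operator $A$ of Section 4 is then a skew matrix on this space. We discard such orbits from now on.

### 2.1. Regular pairs

Let $V$ be a vector field and $M^\circ=\{V\neq0\}$. Let $X$ be an invariant section of $TM^\circ/\mathbb RV$, with zero set $Z$. The pair $(V,X)$ is *regular* if the following hold.

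**(R1)** $V$ vanishes on finitely many orbits $v$, called *vertices*. Each has a neighbourhood $G\times_H\mathbb B$, where $\mathbb B$ is a ball about $0$ in an orthogonal $H$-module $S=S_+\oplus S_-$. Write $s=e^t\theta$, with $\theta$ in the unit sphere $\Sigma\subset S$. On the punctured slice,
$$V=R\,\partial_t,\qquad X=R\operatorname{grad}h\ \bmod V .$$
Here $R=\pm1$ on $S_\pm$, and $h$ is an $H$-invariant function on $\Sigma$ with nondegenerate critical orbits. The gradient refers to $dt^2+g_\Sigma$.

**(R2)** $Z$ is a submanifold, locally of the form $G/K\times\text{interval}$. The normal derivative $L:NZ\to TM/\mathbb RV$ of $X$ is injective.

Thus $Z/G$ consists of finitely many circles and open arcs. The ends of the arcs correspond to the critical orbits of the functions $h$. The arcs and vertices form a finite graph $\mathcal G\subset M/G$.

Choose a metric on $M^\circ$ that is induced from $dt^2+g_\Sigma$ near each vertex. Then $M^\circ$ has a cylindrical end $t\to-\infty$ for each vertex. Normalize $|V|=1$, and identify $TM/\mathbb RV$ with $V^\perp$.

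### 2.2. Data on the edges

Let $L=\Theta|L|$ be the polar decomposition, and set
$$\mathcal W=\{w\in(\Lambda^{\rm ev}T^*M\otimes F)|_Z:\ c(y)w=\hat c(\Theta y)w\text{ for all }y\in NZ\}.$$
The equivariant sections of $\mathcal W$ are the sections of a vector bundle $W\to Z/G$, with fibres isomorphic to $\mathcal W_z^{G_z}$. For trivial $G$ and $F=\mathbb R$, this is Zhang's line bundle.

If $t$ is a local arclength parameter on $Z/G$, then $\gamma=\hat c(V)c(dt)$ is a symmetric involution of $W$. It changes sign when $t$ is reversed.

### 2.3. Data at the vertices

Near a vertex $v$, the flat connection identifies $F$ with the pull-back of a bundle $G\times_HF_v$. Put $\lambda=\dim S_-$ and
$$E=\Lambda\mathfrak q^*\otimes F_v\otimes\det S_-,\qquad \Omega_v=(\Omega^*(\Sigma)\otimes E)^H .$$
Give $\Omega_v$ the differential $d=d_\Sigma\otimes1$. Grade it by the total degree $|\alpha|$ in $\Omega^*(\Sigma)\otimes\Lambda\mathfrak q^*$, and let $\epsilon\alpha=(-1)^{|\alpha|}\alpha$.

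We regard elements of $\Omega_v$ as forms along the slice that do not contain $dt$. The involution $\nu=\Gamma\hat c(\partial_t)$ acts on them, preserves parity, and exchanges $1\otimes E$ with $\mathrm{vol}_\Sigma\otimes E$. The space of harmonic elements is therefore
$$\mathcal H=E^H\oplus\nu E^H .$$

Choose a point $p$ in each critical orbit of $h$. Let $N_p^-$ be the negative space of the Hessian, and put
$$C_p=\big(\det(N_p^-)^*\otimes\Lambda T_p^*(Hp)\otimes E\big)^{H_p}\subset\Lambda T_p^*\Sigma\otimes E,\qquad C_v=\bigoplus_pC_p .$$
Let $D_p$ be a small $H_p$-invariant disc in the normal slice at $p$, tangent to $N_p^-$. Let $\ell^0_p:\Omega_v\to C_p$ be integration over the fibres of $H\times_{H_p}D_p\to Hp$, with the convention
$$dy\wedge\alpha(y)\mapsto dy\wedge\textstyle\int\alpha(y)\,|dy| .$$

A *Morse complex* at $v$ is a differential $\partial$ on $C_v$ together with a quasi-isomorphism $\ell=(\ell_p):\Omega_v\to C_v$ such that each $\ell_p-\ell_p^0$ is a distribution supported in $\{h<h(p)\}$. One always exists, by Lemma 3. If $H$ is finite and the descending manifolds form a smooth cell decomposition, one can take the cellular complex, with $\ell$ given by integration over cells.

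Choose a homogeneous basis $a_i$ of $E^H$ and a homogeneous basis $b_j$ of a complement of $\ker\partial$. Orient $C_v$ by the basis
$$\ell a_1,\ \ell(\epsilon\nu a_1),\ \ell a_2,\ \ell(\epsilon\nu a_2),\ \dots,\ b_1,\ \partial\epsilon b_1,\ b_2,\ \partial\epsilon b_2,\ \dots\tag{1}$$
The orientation is independent of the $a_i$ and $b_j$. Note that $\dim C_v$ is even.

To relate $C_v$ to $W$, take an orthonormal basis $f_1,\dots,f_\lambda$ of $S_-$. Use it to trivialize $\det S_-$, and regard the $f_j$ as unit vector fields of constant direction on the slice. Define an $H$-equivariant isometry $\kappa:\Lambda T^*\Sigma\otimes E\to\Lambda^{\rm ev}T^*M\otimes F$ by
$$\kappa\alpha=(-1)^{\lambda|\alpha|}\,\hat c(f_1)\cdots\hat c(f_\lambda)\,\hat c(\partial_t)^{\lambda+|\alpha|}\alpha .$$
For $\xi\in T\Sigma$ we have
$$\kappa^{-1}\hat c(V)c(dt)\kappa=(-1)^\lambda\epsilon,\qquad \kappa^{-1}\hat c(V)c(\xi)\kappa=c(\xi)\epsilon,\qquad \kappa^{-1}\hat c(V)\hat c(R\xi)\kappa=\hat c(\xi)\epsilon .\tag{2}$$

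To check this, write $\kappa=\Xi\jmath\epsilon^\lambda$, where
$$\jmath\alpha=\hat c(\partial_t)^{|\alpha|}\alpha,\qquad \Xi=\hat c(f_1)\cdots\hat c(f_\lambda)\hat c(\partial_t)^\lambda .$$
For $\lambda=0$, (2) is immediate. In general, conjugation by $\Xi$ fixes every $c(\cdot)$, sends $\hat c(\xi)$ to $\hat c(R\xi)$, and sends $\hat c(\partial_t)$ to $(-1)^\lambda\hat c(V)$. Conjugation by $\epsilon^\lambda$ removes this sign from the last two identities.

On the end, $L=R\circ\operatorname{Hess}h$. So by (2), $\kappa$ identifies $C_p$ with the fibre of $W$ along the corresponding end of an arc. Under this identification $\gamma=(-1)^\lambda\epsilon$, where $t$ increases away from the vertex.

### 2.4. Statements

The space $C=\bigoplus_vC_v$ is oriented by (1). It splits as $C^+\oplus C^-$ under $\gamma$. Choose a connection on $W$ that commutes with $\gamma$ and is trivial on the ends with respect to $\kappa$. Parallel transport from one end of each arc to the other gives an isomorphism $\tau:C^+\to C^-$.

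Let $x_1,\dots,x_N$ be a basis of $C^+$. Put $\operatorname{ind}\mathcal G=0$ if
$$\tau x_1,\ x_1,\ \dots,\ \tau x_N,\ x_N$$
is a positive basis of $C$ (or if $C=0$), and put $\operatorname{ind}\mathcal G=1$ otherwise. This is independent of the basis and, by continuity, of the connection.

**Theorem 1.** *Every $M$ as above carries a regular pair. For every regular pair and every $F$,*
$$k(M,G;F)=\operatorname{ind}\mathcal G+\sum_{\text{circles }e\subset Z/G}\big(\operatorname{rk}W|_e+\langle w_1(W),[e]\rangle\big)\pmod2 .\tag{3}$$

Two everywhere independent fields form a regular pair with no vertices and $Z=\emptyset$, which gives Zhuang's theorem. If $G$ is trivial, $F=\mathbb R$ and $V$ has no zeros, (3) is Zhang's formula.

**Corollary 2.** *The chain $\sum_e(\operatorname{rk}W|_e)\,e$, summed over all arcs and circles, is a cycle mod 2. Its class $z_F\in H_1(M/G;\mathbb Z/2)$ is independent of the regular pair. For every orthogonal local system $F'$ on $M/G$,*
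$$k(M,G;F\otimes F')=\operatorname{rk}F'\cdot k(M,G;F)+\langle w_1(F'),z_F\rangle .$$
*In particular, two everywhere independent invariant fields force $z_F=0$.*

## 3. Existence of the data

### Regular pairs exist

There are finitely many orbit type strata $O_1,O_2,\dots$. Order them so that each union $O_1\cup\dots\cup O_j$ is closed. Each $O_j/G$ is a manifold. Invariant vector fields are tangent to the strata, and invariant functions have zero normal derivative along them.

*Step 1: a Morse function.* There is an invariant function $f$ whose critical orbits are nondegenerate, with Hessian positive definite normal to the stratum (compare [Ma]).

Indeed, suppose this holds for the critical orbits in $O_1\cup\dots\cup O_{j-1}$. Then there are no other critical orbits near that set. A modification supported away from that set makes the induced function on $O_j/G$ Morse. Near each of its finitely many critical orbits, add a bump function times a large multiple of the squared distance to $O_j$. This completes the induction.

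By the equivariant Morse lemma [Wa], $f=\text{const}+\frac12(|s_+|^2-|s_-|^2)$ on a slice at each critical orbit, and here $S_-\subset S^H$. Let $V$ be the gradient of $f$ for a metric induced from the Euclidean one on these slices. Choose each $h$ by applying Step 1 to the $H$-manifold $\Sigma$, and define $X$ near the vertices by (R1).

*Step 2: an open condition.* Identify $TM^\circ/\mathbb RV$ with $\ker df$, and fix a metric as in Section 2.1. For a stratum $O$, let $\bar X$ be the projection of $X|_O$ to $O/G$. Call $X$ *good* at $z\in O$ if either $\bar X(z)\ne0$ or the following three conditions hold:

- near $z$ in $O$, $X$ vanishes wherever $\bar X$ does;
- $\bar X$ is transverse to zero at $z$, as a section of $\ker df\subset T(O/G)$;
- the endomorphism of $N_zO$ induced by the linearization of $X$ has positive definite symmetric part.

Goodness is an open condition on $z\in M^\circ$. The first alternative says that $X\phi(z)\neq0$ for some invariant function $\phi$, which is open. The second alternative gives goodness at nearby points of $O$. It also gives $X\rho>0$ at nearby points off $O$, where $\rho$ is the squared distance to $O$, so those points satisfy the first alternative.

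If $X$ is good everywhere, then (R2) holds. For $Z$ is locally the preimage of an arc in some $O/G$. A vector killed by the linearization of $X$ lies in $TO$ by the third condition, and then in $TZ$ by the second.

The field $R\operatorname{grad}h$ is good. To see this, note that $R-1$ has image in $S^H$. Hence $R$ fixes the orbit directions and induces the identity on each $NO$. So $R\operatorname{grad}h$ is orthogonal to the orbits, and the three conditions at its zeros follow from the properties of $h$.

*Step 3: extension.* Extend $X$ arbitrarily to $M^\circ$. Suppose it is good on the union of small closed punctured vertex neighbourhoods and $(O_1\cup\dots\cup O_{j-1})\cap M^\circ$. Then it is good near this closed set. Modify $X$ away from the set as follows, with $O=O_j$.

1. Make $\bar X$ transverse to zero on $O/G$ by relative transversality, and lift and extend the change.
2. Using a cut-off, remove the component of $X|_O$ tangent to the orbits wherever goodness is not already known. This does not change $\bar X$.
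3. Add a large multiple of a nonnegative cut-off times the projection of $\operatorname{grad}\rho$ to $\ker df$ along $V$. This does not change $X|_O$, and it adds a nonnegative scalar to the normal endomorphism.

The part of $O$ to be corrected is cocompact, so $X$ becomes good on $O$. Induction gives a regular pair. ∎

**Lemma 3.** *A Morse complex exists at every vertex.*

*Proof.* Let $\Omega^a$ denote the invariant $E$-valued forms on $\{h\le a\}$. We induct over the critical values. Let $[a,b]$ contain exactly one critical value, in its interior, with $a$ so close to it that the boundaries of the corresponding discs $D_p$ lie in $\{h\le a\}$.

Suppose a continuous quasi-isomorphism $\ell':\Omega^a\to(C',\partial')$ has been constructed for the lower critical orbits. By the Hodge decomposition on $\{h\le a\}$, there are a chain map $j:C'\to\Omega^a$ and a continuous operator $\eta$ with $1-j\ell'=d\eta+\eta d$.

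Let $C''$ be the sum of the new spaces $C_p$. It consists of invariant twisted forms on the critical orbits, so it carries a suitably signed de Rham differential $\partial''$. By Stokes' theorem, $\sigma=\ell^0d-\partial''\ell^0$ is an integral over the spheres $\partial D_p$. It therefore factors through $\Omega^a$, and $\sigma d=-\partial''\sigma$. Put
$$\ell=(\ell',\ \ell^0-\sigma\eta),\qquad \partial(x',x'')=(\partial'x',\ \sigma jx'+\partial''x'').$$
Then $\partial^2=0$ and $\ell d=\partial\ell$ on $\Omega^b$.

On forms vanishing on $\{h\le a\}$, the map $\ell$ reduces to $\ell^0$. This is a quasi-isomorphism to $C''$ by the handle decomposition, the Thom isomorphism, and averaging over $H$. The five lemma completes the induction. ∎

## 4. The mod 2 index

### Function spaces

We work on $M$, on $M^\circ$, and on
$$\mathrm{Cyl}_v=G\times_H(\mathbb R\times\Sigma),\qquad \mathrm{Cap}_v=G\times_HS .$$
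Fix $t_0\ll0$. Give $S$ a rotation invariant metric, conformal to the Euclidean one, that equals $dt^2+g_\Sigma$ for $t\ge t_0-1$. Give $M$ the metric that agrees with that of $\mathrm{Cap}_v$ for $t\le t_0+1$ and with that of $M^\circ$ elsewhere.

On each of these manifolds choose a non-invariant cut-off function $\zeta\ge0$ with $\int_G\zeta(g^{-1}x)\,dg=1$. For equivariant sections put
$$(u,u')=\int\zeta\,\langle u,u'\rangle\,d\mathrm{vol}.$$
The identity $dg^{-1}=\chi\,dg$ shows that this is independent of $\zeta$ and that integration by parts holds. On $G\times_HY$ it is a constant times the integral over $Y$. Derivatives along $\mathfrak q$ act on equivariant sections as operators of order zero.

Consequently the Weitzenböck estimate, elliptic regularity, and Rellich's lemma on cocompact sets hold for the spaces $L^2$ and $L^2_1$ of equivariant sections. So does the Hodge theorem on $M$: the equivariant kernel of $D=d+d^*$ maps isomorphically onto $H^*_{\chi^{1/2}}(M;F)$. See [MZ], [TYZ] and [Zh, §3]; flat orthogonal coefficients do not affect the proofs.

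We complexify and extend $(\ ,\ )$ *bilinearly*. Transposes and the word *skew* refer to this bilinear form. The operator $A=\Gamma D$ on even forms is skew, and on $M$ we have $k(M,G;F)=\dim\ker A\bmod 2$.

### Frames on the ends

For a real symmetric involution $\iota$, let $\sqrt\iota$ equal $1$ on its $+1$ eigenspace and $i$ on its $-1$ eigenspace. This operator is unitary and symmetric.

On $M^\circ$ put $U=\sqrt{\Gamma\hat c(V)}$. Since $\Gamma\hat c(V)$ commutes with $\Gamma c(\xi)$, the operator $UAU$ has the symbol of $\hat c(V)D$. This is the symbol used in [Zg].

On $\Omega_v$ consider the Witten operators [Wi]
$$d_T=e^{-Th}de^{Th},\qquad B_T=d_T+d_T^*,\qquad J_T=B_T\epsilon .$$
The operator $J_T$ is real and skew, and it anticommutes with $\gamma=(-1)^\lambda\epsilon$. By (2), up to a term of order zero that is independent of $t$ and $T$,
$$\kappa^{-1}\hat c(V)\big(D+T\hat c(X)\big)\kappa=\gamma\partial_t+J_T=\sqrt\gamma\,(\partial_t-iJ_T)\sqrt\gamma .\tag{4}$$
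So in the unitary frame $\mathcal U=U\kappa\sqrt\gamma^{\,-1}$, which is defined on all of $\mathrm{Cyl}_v$, we have $\mathcal U^{\mathsf T}A\,\mathcal U=\partial_t-iJ_0$ up to order zero.

Let $\mathcal J_v$ be the set of invertible real skew-adjoint operators $J$ on the completion of $\Omega_v$ such that $J-J_0$ is bounded. Give it the norm topology. Call an operator $P$ on one of our manifolds *admissible* if:

- $P-A$ is bounded and skew;
- far out on each end, $\mathcal U^{\mathsf T}P\,\mathcal U=\partial_t-iJ$ for some $J\in\mathcal J_v$.

**Lemma 4.** *An admissible operator $P:L^2_1\to L^2$ is Fredholm. The parity of $\dim_{\mathbb C}\ker P$ depends only on the path components of its end operators $J$.*

*Proof.* For $\alpha$ supported far out on an end,
$$\|(\partial_t-iJ)\alpha\|^2=\|\partial_t\alpha\|^2+\|J\alpha\|^2\ge\text{const}\,\|\alpha\|^2 .$$
Together with the Weitzenböck estimate and Rellich's lemma, this shows that $P$ has closed range and finite-dimensional kernel $\mathcal K$. By skewness and regularity, the range is the annihilator of $\mathcal K$.

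Let $\mathcal K^\perp\subset L^2_1$ be the complement of $\mathcal K$ for the Hermitian $L^2$ product. If $P'$ is skew and close to $P$, each $u\in\mathcal K$ has a unique correction $\tilde u\in u+\mathcal K^\perp$ with $(P'\tilde u,\mathcal K^\perp)=0$. Then $\ker P'$ is isomorphic to the radical of the skew form $(P'\tilde u,\tilde u')$ on $\mathcal K$. Skew forms have even rank, so the parity is locally constant.

Admissible operators with the same end operators are joined by a segment. A path of end operators, cut off in $t$, gives a path of admissible operators. ∎

Write $\operatorname{ind}(Y;J)$ for this parity on the manifold $Y$.

**Lemma 5.** *For any choice of operators $J^v\in\mathcal J_v$,*
$$k(M,G;F)=\operatorname{ind}(M^\circ;(J^v))+\sum_v\operatorname{ind}(\mathrm{Cap}_v;J^v).$$

*Proof.* We use the rotation trick of relative index theory [Bu]. With a cut-off in $t$, change $A$ on $M$ so that it equals $\partial_t-iJ^v$, in the frame $\mathcal U$, on each neck $|t-t_0|\le1$. Take the direct sum with the invertible operators $\partial_t-iJ^v$ on the $\mathrm{Cyl}_v$. By Lemma 4 the parity is still $k$.

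Cutting the necks and regluing crosswise gives admissible operators on the caps and on $M^\circ$. Let $\vartheta(t)$ increase from $0$ to $\pi/2$ along each neck. The map
$$(u,u')\mapsto(u\cos\vartheta+u'\sin\vartheta,\ -u\sin\vartheta+u'\cos\vartheta)$$
is a real orthogonal isomorphism between the old and new spaces of sections. It intertwines the operators up to a skew endomorphism supported on the necks. Apply Lemma 4. ∎

## 5. Concentration along $Z$

The estimates in this section follow the method of [BL]. They are uniform on $M^\circ$, because all data are translation invariant on the ends and the remainder is cocompact.

Let $Q$ be a real skew operator on $M^\circ$ that differs from $\hat c(V)D$ in order zero and equals $\kappa(\gamma\partial_t+J_0)\kappa^{-1}$ on the ends. Put
$$Q_T=Q+T\hat c(V)\hat c(X).$$

Take a tubular neighbourhood of $Z$, and extend the local parameter $t$ to it by the normal projection. We may assume that $|dt|=1$ there. This is achieved by a conformal change with factor $1$ on $Z$ and on the ends, after which we renormalize $V$. The change does not affect the right side of (3).

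Average the connection on $\Lambda T^*M\otimes F$ over the finite group generated by $c(dt)$, $\hat c(V)$ and the parity operator. Trivialize along normal rays using the averaged connection, and absorb the square root of the normal Jacobian into the sections.

Locally the tube is $G\times_K(\text{interval}\times\text{ball})$, with coordinates $(t,y)$ associated with an orthonormal normal frame $(n_j)$. The operators $\gamma$ and $\hat c(V)$ are independent of $y$, and
$$Q_T=\gamma\partial_t+\hat c(V)\mathcal D_T+O(|y|)\partial_y+O(1)+O(T|y|^2),\qquad \mathcal D_T=\sum_jc(n_j)\partial_{y_j}+T\hat c(Ly).\tag{5}$$
Here
$$\mathcal D_T^2=-\sum_j\partial_{y_j}^2+T^2|Ly|^2+T\sum_jc(n_j)\hat c(Ln_j).$$
Diagonalizing $|L|$ writes this as a sum of commuting harmonic oscillators. Its kernel on even forms is $e^{-T\langle|L|y,y\rangle/2}\,\mathcal W$, and the rest of its spectrum is at least $2T\min\operatorname{spec}|L|$.

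Let $\psi(|y|)$ be a cut-off equal to $1$ near $0$ and supported in $|y|<\delta/2$. Give $W$ the fibre metric defined by the $L^2$ norm on $Z$, and take the connection $\nabla$ of Section 2.4 to be metric. Define
$$I_Tw=a_T(t)\,\psi\,e^{-T\langle|L|y,y\rangle/2}\,w,$$
where $a_T>0$ makes $I_T:L^2(W)\to L^2$ an isometry. Put $\Pi=I_TI_T^*$ and $\Pi'=1-\Pi$. On an end, $I_T$ is given by a $t$-independent isometry $C_v\to\Omega_v$ commuting with $\gamma$. We use the same letters for this isometry and its projections.

**Lemma 6.** *For small $\delta$ there are $c_0,c_1>0$ such that, for all large $T$:*

(a) $\|Q_TI_T-I_T\gamma\nabla_t\|\le c_1$;

(b) $\|Q_Tu\|\ge c_0\sqrt T\,\|u\|$ *whenever $\Pi u=0$.*

*Likewise, on $\Omega_v$ we have $\|B_TI_T\|\le c_1$, and $\|B_T\alpha\|\ge c_0\sqrt T\|\alpha\|$ whenever $\Pi\alpha=0$.*

*Proof.* Applied to the normalized Gaussian, each of $\partial_t$, $|y|\partial_y$ and $T|y|^2$ gives a function of bounded $L^2$ norm. Terms containing $d\psi$ are exponentially small. So (a) follows from (5).

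For (b) we may replace $Q_T$ by $D+T\hat c(X)$. We have
$$\|(D+T\hat c(X))u\|^2=\|Du\|^2+T^2\big\||X|u\big\|^2+T\Big\langle\sum_ic(e_i)\hat c(\nabla_{e_i}X)u,u\Big\rangle .\tag{6}$$
Choose $\phi_1^2+\phi_2^2=1$ with $\phi_1=1$ on $|y|\le\delta/2$ and $\phi_1$ supported in $|y|<\delta$. Splitting $u$ into $\phi_1u$ and $\phi_2u$ changes (6) by $O(\|u\|^2)$.

For $\phi_2u$, the expression (6) is at least a positive constant times $T^2\|\phi_2u\|^2$. For $u_1=\phi_1u$, the Weitzenböck formula and Taylor expansion bound it below by
$$(1-O(\delta))\,\|\mathcal D_Tu_1\|^2-\big(O(\delta)\,T+O_\delta(1)\big)\|u_1\|^2 .$$
Since $\Pi u_1=0$, the projection of $u_1$ to $\ker\mathcal D_T$ is exponentially small relative to $\|u_1\|$. The spectral gap of $\mathcal D_T$ now gives (b), once $\delta$ is small.

The proof on $\Sigma$ is the same, without the variable $t$. ∎

## 6. The contribution of a vertex

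For an orthogonal complex structure $\mathsf J$ on a Euclidean space, put $\mathcal L_{\mathsf J}=\{x+i\mathsf Jx\}$. This is the $+1$ eigenspace of $i\mathsf J$, and it is maximal isotropic in the complexification.

Let $\mu$ be the orthogonal complex structure on $\mathcal H=\ker J_0$ with $\mu a=\epsilon\nu a$ for $a\in E^H$. Extend it by zero on $\mathcal H^\perp$. Then $J_0+\mu\in\mathcal J_v$.

**Lemma 7.** $\operatorname{ind}(\mathrm{Cap}_v;J_0+\mu)=0$.

*Proof.* Put $\Phi=\hat c(f_1)\cdots\hat c(f_\lambda)\Gamma^\lambda$. It is orthogonal, extends smoothly over $0\in S$, and commutes with the symbol of $A$. Moreover,
$$\mathcal U=\Phi\,\mathcal U_0,\qquad \mathcal U_0=\sqrt\nu\,\jmath\,\sqrt\epsilon^{\,-1}.$$
For even $\lambda$ this follows from $\Xi=\Phi$ and $U\Phi=\Phi\sqrt\nu$. For odd $\lambda$ it follows from
$$\Xi=\Phi\nu,\qquad U\Phi=\Phi\sqrt{-\nu},\qquad \sqrt{-\nu}\,\nu=i\sqrt\nu,\qquad \epsilon\sqrt{-\epsilon}^{\,-1}=-i\sqrt\epsilon^{\,-1}.$$

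Through $\Phi$, we work on the even part of $(\Omega^*(S)\otimes E)^H$. There we replace $A$ by the skew operator $A_S=\Gamma(d_S+d_S^*)$, which differs from it in order zero. On the end, $\mathcal U_0^{\mathsf T}A_S\,\mathcal U_0=\partial_t-iJ_0$ exactly.

The even invariant elements of $(\mathbb C1\oplus\mathbb C\,\mathrm{vol}_S)\otimes E$ are killed by $A_S$. On the end they are spanned by $\jmath a$ for even $a\in E^H$ and $\jmath\nu a$ for odd $a\in E^H$. Since $\sqrt\nu^{\,-1}$ is a multiple of $1+i\nu$, in the frame $\mathcal U_0$ these are nonzero multiples of $a+i\mu a$. So every constant in $\mathcal L_\mu$ extends to a solution on the whole cap.

Let $P$ be obtained from $A_S$ by adding $-i\beta(t)\mu$ on the end, where $\beta$ increases from $0$ to $1$. Suppose $u\in\ker P$. Its $\mathcal H$-component $u_0$ on the end solves $\partial_tu_0=i\beta\mu u_0$ and is square integrable. Hence $u_0=e^{-\int\beta}x$ with $x\in\overline{\mathcal L_\mu}$.

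Replacing $u_0$ by the constant $x$ gives a solution of $A_S$ on the cap. Green's formula, applied to this solution and to the one extending $\bar x\in\mathcal L_\mu$, gives $(x,\bar x)=0$. So $x=0$, and $u$ is an $L^2$ harmonic form on $S$ with constant coefficients $E$.

On a manifold with cylindrical ends, the space of $L^2$ harmonic forms is isomorphic to the image of $H^*_c\to H^*$ [APS, Proposition 4.9]. This image is zero for the vector space $S\neq0$. Thus $u=0$. ∎

Choose an orthogonal complex structure $\mathsf J_v$ on $C_v$ that induces the orientation (1). Put
$$\hat J_v=\Pi'J_T\Pi'+T^{1/4}I_T\mathsf J_vI_T^* .$$

**Lemma 8.** *For large $T$, the operator $\hat J_v$ lies in the path component of $J_0+\mu$ in $\mathcal J_v$.*

*Proof.* Let $\mathcal E_T$ be the spectral subspace of $B_T$ for $[-c_1,c_1]$, and let $\pi_T$ be the projection onto it. By Lemma 6 and the min–max principle, $\dim\mathcal E_T=\dim C_v$, and $|B_T|\ge c_0\sqrt T$ on $\mathcal E_T^\perp$. Consequently
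$$\|\pi_TI_T-I_T\|=O(T^{-1/2}).\tag{7}$$
The space $\mathcal E_T$ is a graded subcomplex for $d_T$, and $\ell e^{Th}:\mathcal E_T\to C_v$ is a chain map.

*Step 1: the endomorphism $\ell e^{Th}\pi_TI_T$ of $C_v$ has positive determinant for large $T$.* The comparison is modelled on [BZ]. Fix $x=(x_p)\in C_v$ and put $\alpha_T=\pi_TI_Tx$. Then $\|B_T^j\alpha_T\|\le c_1^j|x|$ for all $j$. By elliptic estimates, each $C^j$ norm of $\alpha_T$ grows at most polynomially in $T$. Therefore $(\ell_p-\ell_p^0)(e^{T(h-h(p))}\alpha_T)$ is exponentially small.

On the normal slice at $p$, of dimension $r$, put $\tilde\alpha_T(z)=T^{-r/4}\alpha_T(z/\sqrt T)$. In the variable $z$, the operator $T^{-1/2}B_T$ is uniformly elliptic. Its leading coefficients and their derivatives are bounded, and its other coefficients and their derivatives are $O(1+|z|)$. Elliptic estimates on unit balls bound $\tilde\alpha_T$ and its first derivatives by a polynomial in $|z|$, uniformly in $T$. By (7), $\tilde\alpha_T$ therefore converges locally uniformly to a positive multiple of $e^{-\langle|L|z,z\rangle/2}x_p$.

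On $D_p$ we have $T(h-h(p))\le-\text{const}\,|z|^2$. Dominated convergence gives
$$T^{\frac12\dim N_p^--\frac r4}\,e^{-Th(p)}\,\ell_p(e^{Th}\alpha_T)\longrightarrow c_px_p,\qquad c_p>0 .$$
So after its rows are multiplied by positive numbers, the endomorphism tends to the identity. This proves Step 1.

*Step 2: a path of invertible operators.* For $0\le s\le T$, the map $\alpha\mapsto[e^{sh}\alpha]$ identifies $\ker J_s$ with $H^*(\Omega_v)=\mathcal H$. These kernels have constant dimension, so they vary continuously. Pull back the symplectic form $(\mu\,\cdot,\cdot)$ to $\ker J_s$, and write it as $(\mu_s\cdot,\cdot)$. Then $J_s+\mu_s$ is a path in $\mathcal J_v$ starting at $J_0+\mu$.

An invertible real skew operator $J$ on a finite-dimensional Euclidean space orients that space through the symplectic form $(J\cdot,\cdot)$. Two such operators are homotopic exactly when their orientations agree.

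The orientation of $\mathcal E_T$ defined by $J_T+\mu_T$ is given by the representatives in $\ker J_T$ of the pairs $a_i,\epsilon\nu a_i$, followed by pairs $b,d_T\epsilon b$. Here $b$ runs through an orthogonal basis of homogeneous coexact eigenforms. By Step 1, $\ell e^{Th}$ is an isomorphism of complexes. It carries this basis to one of the form (1), up to adding coboundaries, so it preserves orientation. By Step 1 again, so does $\pi_TI_T$.

We can therefore deform $J_T+\mu_T$, changing it only on $\mathcal E_T$, to
$$J'=J_T(1-\pi_T)+T^{1/4}\pi_TI_T\mathsf J_vI_T^*\pi_T .$$
Now $\|J'^{-1}\|=O(T^{-1/4})$, while $\|J'-\hat J_v\|=O(1)$ by Lemma 6 and (7). The segment from $J'$ to $\hat J_v$ thus lies in $\mathcal J_v$. ∎

## 7. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Regular pairs were constructed in Section 3. Fix a regular pair and a large $T$. Lemmas 4, 5, 7 and 8 give
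$$k(M,G;F)=\operatorname{ind}(M^\circ;(\hat J_v)).$$

Let $\beta_v(t)\ge0$ be supported on the end at $v$ and equal to $1$ far out. On sections of $W$ define
$$q=\gamma\nabla_t-iT^{1/4}\sum_v\beta_v\sqrt\gamma\,\mathsf J_v\sqrt\gamma ,$$
and put $\hat Q=\Pi'Q_T\Pi'+I_TqI_T^*$.

By Lemma 6(a) and skewness, $\Pi'Q_T\Pi$ and $\Pi Q_T\Pi'$ have norm at most $c_1$, and $\hat Q-Q_T$ is bounded. By (4), $U^{-1}\hat QU^{-1}$ is admissible with end operators $\hat J_v$. By Lemma 6(b), $\Pi'Q_T\Pi'$ is injective on the range of $\Pi'$. Hence
$$k(M,G;F)=\dim\ker_{L^2}q\pmod 2 .$$

It remains to solve this ordinary differential equation. A circle $e$ with holonomy $\tau_e$ contributes $\dim\ker(1-\tau_e)$. Since $\tau_e$ is orthogonal, this is congruent to $\operatorname{rk}W|_e+\langle w_1(W),[e]\rangle$.

On the arcs, a solution $w$ is parallel away from the supports of the $\beta_v$. On the end at $v$, the vector $z=\sqrt\gamma\,w\in C_v\otimes\mathbb C$ satisfies
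$$\partial_tz=iT^{1/4}\beta_v\mathsf J_vz .$$
It is square integrable as $t\to-\infty$ exactly when $z\in\mathcal L_{\mathsf J_v}$.

The end values of parallel sections are the vectors $x+\tau x$ with $x\in C^+\otimes\mathbb C$, and $\sqrt\gamma$ sends them to $x+i\tau x$. These vectors form $\mathcal L_{\mathsf J'}$, where $\mathsf J'$ is the orthogonal complex structure on $C$ that equals $\tau$ on $C^+$. So the arcs contribute
$$\dim(\mathcal L_{\mathsf J}\cap\mathcal L_{\mathsf J'}),\qquad \mathsf J=\textstyle\bigoplus_v\mathsf J_v .$$

The parity of the dimension of the intersection of two maximal isotropic subspaces is invariant under deformation. The dimension is $0$ if $\mathsf J'=-\mathsf J$, and it becomes $1$ if $\mathsf J'$ is then reversed on one complex line. So it is even exactly when $\mathsf J$ and $-\mathsf J'$ induce the same orientation. The orientation of $-\mathsf J'$ is that of $\tau x_1,x_1,\dots,\tau x_N,x_N$. The arcs therefore contribute $\operatorname{ind}\mathcal G$, which proves (3). ∎

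**Proof of Corollary 2.** The coefficient of $v$ in the boundary of the chain is $\dim C_v$, which is even.

Tensoring with $F'$ replaces $W$ by $W\otimes F'$. Trivialize $F'$ at the vertices and at one point of each circle, and let $g_e$ be its transport matrix along $e$. If every $g_e$ is the identity, the right side of (3) is multiplied by $\operatorname{rk}F'$. In general, $g_e$ multiplies the relevant determinant by $(\det g_e)^{\operatorname{rk}W|_e}$. This gives the formula.

Taking $F'$ of rank one shows that the pairing of $z_F$ with every class in $H^1(M/G;\mathbb Z/2)$ is independent of the regular pair. Hence so is $z_F$. ∎

## 8. An example where the graph is unavoidable

Let $M=\mathbb R^5$, $F=\mathbb R$ and $G=(2\pi\mathbb Z)^5\rtimes(\mathbb Z/2)^4$, where the finite group changes an even number of signs. Every invariant field vanishes on $(\pi\mathbb Z)^5$ and is tangent to the coordinate lines through these points. So the dependence locus of every invariant pair contains the 1-skeleton of the cube $[0,\pi]^5$.

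Take
$$V=\sum_j\sin x_j\,\partial_j,\qquad X=\sum_jj\sin x_j\,\partial_j .$$
Use the coordinates $s_j=\tan(x_j/2)$ near $x_j=0$ and $s_j=-\cot(x_j/2)$ near $x_j=\pi$. They show that the pair is regular, with $h=\frac12\sum_j j\theta_j^2$. The graph $\mathcal G$ is exactly the 1-skeleton of the cube, and there are no circles. The Morse complexes come from the decomposition of $S^4$ into hemispheres.

Label a vertex by $I=\{i:x_i=\pi\}$. On the edge from $I$ to $I\cup\{j\}$, the map $\Theta$ is negative in the directions $I\,\triangle\,\{1,\dots,j-1\}$. Hence $W\ne0$ only if $I=\{1,\dots,j-1\}$ or $I=\{j+1,\dots,5\}$. These ten edges form two paths from $0$ to $(\pi,\dots,\pi)$. The bundle $W$ is spanned by $a=1$ on the first path and by $b=\iota_V\mathrm{vol}$ on the second.

For $1\le j\le4$, the intermediate vertices are as follows.

- At $I=\{1,\dots,j\}$, the incoming generator is $\alpha'=ds_1\cdots ds_{j-1}$ and the outgoing one is $\alpha=ds_1\cdots ds_j$. Here $\partial\alpha'=2(-1)^j\alpha$.
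- At $I=\{j+1,\dots,5\}$, the outgoing generator is $\alpha=ds_1\cdots ds_{j-1}$ and the incoming one is $\alpha'=ds_1\cdots ds_j$. Here $\partial\alpha=2(-1)^{j-1}\alpha'$.

In each case $\kappa$ sends $\alpha$ and $\alpha'$ to the chosen generators of $W$ with a common sign. So (1) is the orientation (outgoing, incoming), and erasing such a vertex does not change $\operatorname{ind}\mathcal G$.

Let primes denote terminal ends. The two extreme vertices give the orientation $(a,b,a',b')$, while the edges give $(a',a,b',b)$. These differ by an odd permutation, so Theorem 1 gives $k(M,G)=1$. This agrees with the invariant cohomology, which is spanned by $1$ and $dx_1\cdots dx_5$.
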